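\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\fDel}{\underline{\Delta}}
\newcommand{\RelGraph}{\mathsf{Gph}^{\mathsf r}}
\newcommand{\RelSemiCat}{\mathsf{seCat}^{\mathsf r}}
\newcommand{\N}{\underline{\mathcal N}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathsf U}
\newcommand{\Sp}{\mathsf S}
\newcommand{\inc}{\mathsf j}
\newcommand{\ord}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:nerve}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the nerve theorem for Kock's fat Delta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
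Kock's fat Delta indexes diagrams in which identities are weak. Using monads
with arities, de Jong, Kraus, Paoli and Pradal showed that its nerve functor
identifies relative semicategories with the presheaves satisfying the Segal
condition. We prove the full theorem from the definitions, in about a page,
with two short lemmas and one formula for the faces of an element of a
presheaf. We also obtain elementary proofs of the isomorphism between the two
presentations of fat Delta and of its active-inert factorisation system.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many models of higher categories start from the classical nerve theorem: a
category amounts to a simplicial set whose simplices are freely determined by
their chains of consecutive edges. This result goes back to A.~Grothendieck
and is recorded by G.~Segal in~\cite{Seg68}. Other structures are reached by
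changing the indexing category, and each new indexing category calls for a
nerve theorem of its own.

This note concerns the category \emph{fat Delta}, written $\fDel$. We say
briefly where it comes from and how its nerve theorem has been approached,
and then describe our proof.

\subsection{Motivation from weak identities}

C.~Simpson conjectured that composition in a higher category can be made
strictly associative provided that the units stay weak~\cite{Sim98}.
J.~Kock introduced $\fDel$ as a setting for this conjecture~\cite{Koc06}, and
S.~Paoli has used it to study the two-dimensional case~\cite{Pao25}.
N.~Kraus and C.~Sattler arrived at a similar category in homotopy type
theory~\cite{KS17}. The idea is to discard identities and to mark some arrows
in their place. The resulting algebraic structure is a relative semicategory,
and the nerve theorem says which presheaves on $\fDel$ describe one.

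\subsection{Motivation from the existing proof}

The theorem is due to T.~de Jong, N.~Kraus, S.~Paoli and
S.~Pradal~\cite[Theorem~4.23]{JKPP25}. They show that relative semicategories
are monadic over relative graphs, that the monad is cartesian, and that it is
a local right adjoint. They then compute its canonical arities from a dense
family of alternatingly marked graphs, identify these arities with the inert
part of $\fDel$, and apply the general theorems of~\cite{Web07,BMW12}. They
also give a direct argument for full faithfulness, but not for the essential
image.

Two other routes suggest themselves. J.~Bourke and R.~Garner prove a nerve
theorem for monads presented by operations and equations of given
arities~\cite{BG19}; this rests on local presentability and on colimits of
monads. Alternatively, one could apply the semisimplicial nerve theorem,
recalled in~\cite[Section~3]{Koc06}, to the unmarked and to the fully marked
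objects of $\fDel$; this presupposes that theorem and leaves the partially
marked objects to be treated afterwards.

\subsection{Contributions}

We give a proof that uses no monads and no earlier nerve theorem, and that
treats all objects of $\fDel$ at once.

\begin{thmA}
The nerve functor $\N\colon\RelSemiCat\to\widehat{\fDel}$ is fully faithful.
A presheaf lies in its essential image if and only if it satisfies the Segal
condition, that is, its restriction to the inert morphisms is isomorphic to
the nerve of a relative graph.
\end{thmA}

An element $x$ of a presheaf on $\fDel$ has a face $x_{pq}$ for any two
vertices $p<q$, whatever their marking. Under the Segal condition these faces
satisfy $x_{qr}\circ x_{pq}=x_{pr}$. This one equation gives associativity,
the closure of marked edges under composition, and the comparison with the
nerve. The comparison is natural for all morphisms by construction, so we need
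neither generators for $\fDel$ nor a factorisation system on it.

Several ingredients are borrowed. Reading composition from triangles and
associativity from tetrahedra, and comparing a simplex with the family of its
edges, come from the classical proof for categories; see
\cite[Tags 002Y, 0030 and 05HU]{Ker}. Regarding a Segal presheaf as extra
structure on the set of paths in a graph is the viewpoint of the concrete
models of~\cite[Section~2.3]{BG19}. Lemma~\ref{lem:ff} is
\cite[Lemma~4.21]{JKPP25}, and our argument for full faithfulness is a compact
form of the direct one in that paper. All of these are proved here as needed.
Our contribution is to combine them into a short proof of the whole theorem.

We also recover the isomorphism between the two presentations of $\fDel$
(Theorem~\ref{thm:presentations}) and the active-inert factorisation system
(Proposition~\ref{prop:factorisation}), which are Theorem~4.22 and
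Proposition~4.25 of~\cite{JKPP25}. Neither is used for the nerve theorem. We
do not reprove the results of that paper about the monad itself.

\subsection{Outline}

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:presentations}
defines $\fDel$ and proves the two lemmas. Section~\ref{sec:nerve} proves the
nerve theorem, and ends with an explicit form of the Segal condition and with
the factorisation system.

\section{Preliminaries}\label{sec:prelim}

This section recalls the structures that occur in the theorem. All graphs and
semicategories are small.

A \emph{relative graph} is a directed graph in which some edges are
\emph{marked}. Relative graphs and the graph morphisms that send marked edges
to marked edges form the category $\RelGraph$.

A \emph{relative semicategory} $\C$ is a relative graph $\U\C$ together with a
composite $b\circ a\colon u\to w$ for any consecutive edges $a\colon u\to v$
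and $b\colon v\to w$, subject to two axioms: composition is associative, and a
composite of marked edges is marked. A \emph{functor} is a morphism of
relative graphs that preserves composites. This defines the category
$\RelSemiCat$.

We write $\widehat{\mathcal B}$ for the category of presheaves of sets on
$\mathcal B$. For a presheaf $X$, an element $x\in X(b)$ and a morphism
$f\colon b'\to b$, we write $x\cdot f$ for $X(f)(x)$.

\section{Presentations of fat Delta}\label{sec:presentations}

We define $\fDel$ in terms of epimorphisms, as in~\cite{Koc06,JKPP25}, and
attach a relative semicategory and a relative graph to each of its objects.
The two lemmas below are all the preparation that the nerve theorem requires.

\subsection{Epimorphisms in \texorpdfstring{$\Delta$}{Delta}}

Let $[m]=\{0<\dots<m\}$. An object of $\fDel$ is a monotone surjection
$\eta\colon[m]\to[n]$. A morphism from $\eta$ to $\eta'\colon[m']\to[n']$ is a
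commutative square $\eta'f=\underline f\eta$ of monotone maps in which
$f\colon[m]\to[m']$ is injective.

Let $\ord\eta$ be the relative semicategory with vertices $0,\dots,m$ and one
edge $pq\colon p\to q$ for each $p<q$, marked when $\eta(p)=\eta(q)$.
Composition is given by $qr\circ pq=pr$.

\begin{lem}\label{lem:ff}
The assignments $\eta\mapsto\ord\eta$ and $(f,\underline f)\mapsto f$ define a
fully faithful functor $\fDel\to\RelSemiCat$.
\end{lem}

\begin{proof}
A functor $\ord\eta\to\ord{\eta'}$ is a strictly increasing map
$f\colon[m]\to[m']$ such that $\eta'f$ is constant on the fibres of $\eta$.
As $\eta$ is surjective, this holds exactly when $\eta'f=\underline f\eta$ for
a function $\underline f$, which is then unique. It is monotone because
$\eta(p)<\eta(q)$ forces $p<q$.
\end{proof}

From now on we name a morphism of $\fDel$ by its map $f$. We write $[k]^\flat$
for the identity of $[k]$ and $[k]^\sharp$ for the surjection $[k]\to[0]$.
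No edge is marked in the first, and every edge is marked in the second. For
$k=0$ they agree, and we just write $[0]$.

\subsection{Spines and inert morphisms}

The \emph{spine} $\Sp\eta$ is the subgraph $0\to1\to\dots\to m$ of
$\U\ord\eta$, with the inherited marking. A morphism $f$ is \emph{inert} if
$f(i)=f(i-1)+1$ for $1\le i\le m$, that is, if it maps spine to spine. The
inert morphisms form a subcategory $\inc\colon\fDel_0\hookrightarrow\fDel$
containing all objects, and $\Sp$ is a functor $\fDel_0\to\RelGraph$.

A \emph{path of shape $\eta$} in a relative graph $G$ is a morphism
$\Sp\eta\to G$. Explicitly, it is a chain
\[
  v_0\xrightarrow{\,a_1\,}v_1\xrightarrow{\,a_2\,}\cdots
  \xrightarrow{\,a_m\,}v_m
\]
in which $a_i$ is marked whenever $\eta(i-1)=\eta(i)$. The other edges may or
may not be marked. For $m\ge1$ we denote this path by $(a_1,\dots,a_m)$.

\begin{lem}\label{lem:spine}
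Let $\C$ be a relative semicategory. Every path of shape $\eta$ in $\U\C$
extends uniquely to a functor $\ord\eta\to\C$.
\end{lem}

\begin{proof}
An extension must send $pq$ to $a_q\circ\dots\circ a_{p+1}$, and this formula
preserves composites by associativity. If $pq$ is marked, then the monotone
map $\eta$ is constant on $\{p,\dots,q\}$. So $a_{p+1},\dots,a_q$ are marked,
and hence so is their composite.
\end{proof}

\subsection{Relative semiordinals}

A \emph{linear relative graph} is a graph $0\to1\to\dots\to m$, where
$m\ge0$, with an arbitrary set of marked edges. Following
\cite{Koc06,Pao25,Pra25}, the finite non-empty \emph{relative semiordinals}
are the free relative semicategories on these graphs.

\begin{thm}\label{thm:presentations}
The category $\fDel$ is isomorphic to the full subcategory of $\RelSemiCat$ on
the finite non-empty relative semiordinals.
\end{thm}

\begin{proof}
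A monotone surjection $\eta$ out of $[m]$ is determined by the set of those
$i$ with $\eta(i-1)=\eta(i)$, and every subset of $\{1,\dots,m\}$ occurs. So
$\eta\mapsto\Sp\eta$ is a bijection from the objects of $\fDel$ to the linear
relative graphs. Lemma~\ref{lem:spine} says that $\ord\eta$ is free on
$\Sp\eta$, and Lemma~\ref{lem:ff} gives the bijection on morphisms.
\end{proof}

\begin{rmk}
Freeness is a genuine restriction on the marking. Marking only the edge $02$
of $0<1<2$ gives a relative semicategory that is not of the form $\ord\eta$.
\end{rmk}

\section{Fat Delta via paths}\label{sec:nerve}

We first introduce the nerves and a notation for faces, and then prove the
main theorem. The last two subsections are complements.

\subsection{Nerves and faces}

The nerve functors $\N\colon\RelSemiCat\to\widehat{\fDel}$ and
$\N_0\colon\RelGraph\to\widehat{\fDel_0}$ are given by
\[
  (\N\C)(\eta)=\RelSemiCat(\ord\eta,\C),
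  \qquad
  (\N_0G)(\eta)=\RelGraph(\Sp\eta,G).
\]
These are the functors of~\cite[Theorem~4.23]{JKPP25}. A presheaf $X$ on
$\fDel$ satisfies the \emph{Segal condition} if its restriction $\inc^*X$ lies
in the essential image of $\N_0$.

Since $[k]^\flat$ has no marked edges, any vertices $p_0<\dots<p_k$ of $\eta$
define a morphism $[k]^\flat\to\eta$. For a presheaf $X$ and $x\in X(\eta)$,
the \emph{face} $x_{p_0\dots p_k}\in X([k]^\flat)$ is the restriction of $x$
along this morphism. Functoriality of $X$ gives
\begin{equation}\label{eq:face}
  (x\cdot f)_{p_0\dots p_k}=x_{f(p_0)\dots f(p_k)}
\end{equation}
for every morphism $f$ into $\eta$. In particular, \eqref{eq:face} computes
the faces of a face.

When $X=\N\C$, we identify $X([0])$ and $X([1]^\flat)$ with the sets of
vertices and edges of $\C$. Then $x_p$ and $x_{pq}$ are the values of the
functor $x$ at $p$ and $pq$.

\subsection{The nerve theorem}

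\begin{thm}\label{thm:nerve}
The nerve functor $\N\colon\RelSemiCat\to\widehat{\fDel}$ is fully faithful.
A presheaf $X$ lies in its essential image if and only if $\inc^*X$ lies in
the essential image of $\N_0$.
\end{thm}

\begin{proof}
\emph{Full faithfulness.}
Let $\theta\colon\N\C\to\N\D$ be natural, and let $F$ denote its components at
$[0]$ and $[1]^\flat$. Naturality gives $\theta(x)_p=F(x_p)$ and
$\theta(x)_{pq}=F(x_{pq})$. In other words, $\theta(x)=Fx$ for every functor
$x\colon\ord\eta\to\C$, and so $Fx$ is always a functor. Let $x$ be given in
turn by an edge, a marked edge and a pair of consecutive edges, with
$\eta=[1]^\flat$, $[1]^\sharp$ and $[2]^\flat$. We find that $F$ preserves
sources and targets, marked edges, and composites. Thus $F$ is a functor with
$\N F=\theta$. It is the only one, since any functor is recovered from the
components of its nerve at $[0]$ and $[1]^\flat$.

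\medskip\noindent
\emph{Nerves satisfy the Segal condition.}
By Lemma~\ref{lem:spine}, restriction to spines is an isomorphism
$\inc^*\N\C\cong\N_0\U\C$.

\medskip\noindent
\emph{Presheaves satisfying the Segal condition are nerves.}
Suppose that $\inc^*X\cong\N_0G$. As $\fDel_0$ contains all objects, we may
rename the elements of $X$ along this isomorphism and assume that
$\inc^*X=\N_0G$. An element $x\in X(\eta)$ is now a path of shape $\eta$ in
$G$. In particular, $X([0])$ and $X([1]^\flat)$ are the sets of vertices and
edges of $G$. The faces $x_p$ and $x_{i-1,i}$ are restrictions along inert
morphisms, so they are the vertices and edges of the path $x$.

By \eqref{eq:face}, each face $x_{pq}$ is an edge from $x_p$ to $x_q$. If $pq$
is marked, then $p$ and $q$ define a morphism $f\colon[1]^\sharp\to\eta$. In
that case $x_{pq}=(x\cdot f)_{01}$ is the edge of a path of shape
$[1]^\sharp$, so it is marked. Hence the path $x$ extends to a morphism of
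relative graphs
\[
  \hat x\colon\U\ord\eta\to G,
  \qquad p\mapsto x_p,\qquad pq\mapsto x_{pq}.
\]

For consecutive edges $a$ and $b$ of $G$, regard $(a,b)$ as an element of
$X([2]^\flat)$ and define $b\circ a=(a,b)_{02}$. This is an edge from the
source of $a$ to the target of $b$. For any $x\in X(\eta)$ and $p<q<r$,
formula \eqref{eq:face} shows that $x_{pqr}$ is the path $(x_{pq},x_{qr})$ and
that $(x_{pqr})_{02}=x_{pr}$. Therefore
\begin{equation}\label{eq:triangle}
  x_{qr}\circ x_{pq}=x_{pr}.
\end{equation}
Both axioms follow from \eqref{eq:triangle}. For consecutive edges $a,b,c$,
take $x=(a,b,c)\in X([3]^\flat)$ to get
\[
  (c\circ b)\circ a=x_{13}\circ x_{01}=x_{03}
  =x_{23}\circ x_{02}=c\circ(b\circ a).
\]
For consecutive marked edges $a,b$, take $x=(a,b)\in X([2]^\sharp)$ to get
$b\circ a=x_{02}$, which is marked because $02$ is. So $G$ becomes a relative
semicategory $\C$.

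Equation \eqref{eq:triangle} also says that $\hat x$ is a functor
$\ord\eta\to\C$. It is thus the unique extension of the path $x$ from
Lemma~\ref{lem:spine}, and $x\mapsto\hat x$ is a bijection
$X(\eta)\to(\N\C)(\eta)$. Finally, \eqref{eq:face} says that
$\widehat{x\cdot f}=\hat xf$ for every morphism $f$ of $\fDel$ into $\eta$.
Hence $X\cong\N\C$.
\end{proof}

\begin{rmk}
Apart from the arbitrary object $\eta$, the proof mentions only $[0]$,
$[1]^\flat$, $[2]^\flat$, $[3]^\flat$, $[1]^\sharp$ and $[2]^\sharp$. It
therefore proves the same theorem for every full subcategory of $\fDel$ that
contains these six objects, with $\fDel_0$ replaced by the inert part of that
subcategory.
\end{rmk}

\subsection{The Segal condition in terms of fibre products}

Let $\eta$ have domain $[m]$. For $1\le i\le m$, put $\eta_i=[1]^\sharp$ if
$\eta(i-1)=\eta(i)$, and $\eta_i=[1]^\flat$ otherwise. The vertices $i-1$ and
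$i$ define an inert morphism $\eta_i\to\eta$.

\begin{prop}\label{prop:segal}
A presheaf $X$ on $\fDel$ satisfies the Segal condition if and only if
\begin{enumerate}
\item[(a)] the map
$X(\eta)\to X(\eta_1)\times_{X([0])}\dots\times_{X([0])}X(\eta_m)$ is
bijective for every $\eta$ with $m\ge2$, and
\item[(b)] the map $X([1]^\sharp)\to X([1]^\flat)$, $x\mapsto x_{01}$, is
injective.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions involve only inert morphisms, and both hold for $\N_0G$.
Conversely, assume (a) and (b). Let $G$ have vertex set $X([0])$ and an edge
$e\colon e_0\to e_1$ for each $e\in X([1]^\flat)$, and mark the edges in the
image of the map in~(b). Send $x\in X(\eta)$ to the path with vertices $x_p$
and edges $x_{i-1,i}$. By \eqref{eq:face}, this is a natural map
$\inc^*X\to\N_0G$. It is bijective for $m\le1$ by (b) and the definition of
$G$. For $m\ge2$, condition (b) identifies it with the bijection in~(a).
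\end{proof}

\begin{rmk}
Condition (b) does not follow from (a). Take a semigroup $M$ with at least two
elements. Let $X(\eta)$ be the set of functions $x$ from the marked edges of
$\ord\eta$ to $M$ such that $x(pr)=x(qr)\,x(pq)$ whenever $pq$ and $qr$ are
marked. Precomposition makes $X$ a presheaf. It satisfies (a), since $x$ is
freely determined by its values on the marked edges of the spine. However,
$X([1]^\sharp)\cong M$, while $X([1]^\flat)$ is a singleton.
\end{rmk}

\subsection{Active and inert morphisms}

As in~\cite{JKPP25}, a morphism $f\colon\eta\to\eta'$ is \emph{active} if
$f(0)=0$, $f(m)=m'$, and its square is a pushout in the simplex category
$\Delta$.

\begin{prop}\label{prop:factorisation}
Every morphism of $\fDel$ is, in exactly one way, an active morphism followed
by an inert one. The two classes form an orthogonal factorisation system.
\end{prop}

\begin{proof}
Fix $\eta$ and a strictly increasing map $f\colon[m]\to[m']$. Say that $f$
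\emph{covers} the edge $i-1\to i$ of $[m']$ if $f(p)<i\le f(q)$ for some
marked edge $pq$ of $\ord\eta$. Then $f$ is a morphism $\eta\to\eta'$ exactly
when all covered edges are marked in $\Sp\eta'$. Suppose that it is, and let
$h$ be a monotone map out of $[m']$. The composite $hf$ factors through $\eta$
exactly when $h$ collapses the covered edges, and $h$ factors through $\eta'$
exactly when it collapses the marked edges of $\Sp\eta'$. Such factorisations
are unique and monotone, as in Lemma~\ref{lem:ff}. So the square of $f$ is a
pushout if and only if these two conditions on $h$ are equivalent. Any set of
spine edges is the set collapsed by some $h$, so this happens if and only if
the marked edges of $\Sp\eta'$ are precisely the covered ones.

Now consider a factorisation $f=tg$ through an object $\mu$, with $g$ active
and $t$ inert. The domain of $\mu$ must be $[f(m)-f(0)]$, and we must have
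$g(p)=f(p)-f(0)$ and $t(i)=i+f(0)$. The marked edges of $\Sp\mu$ must be those
covered by $g$, which determines $\mu$. Conversely, these choices make $g$ an
active morphism. They make $t$ an inert morphism, since $t$ sends edges
covered by $g$ to edges covered by $f$, which are marked.

The rest is the standard argument for unique factorisations. Both classes
contain the identities, which are the only isomorphisms, and both are closed
under composition because pushouts paste. Suppose that $tu=vg$ with $g$ active
and $t$ inert, and take the factorisations $u=t_1g_1$ and $v=t_2g_2$.
Uniqueness gives $g_1=g_2g$ and $tt_1=t_2$, so $d=t_1g_2$ satisfies $dg=u$ and
$td=v$. This diagonal is unique because $t$ is injective.
\end{proof}

\end{document}
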